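\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\rmi}{{\rm i}}
\newcommand{\sech}{\operatorname{sech}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Instability of weakly relativistic Dirac solitary waves]{Oscillatory
instability of some weakly relativistic Dirac solitary waves at threshold
energies}
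\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that weakly relativistic solitary waves of the Soler model on the
line can be linearly unstable although their Schr\"odinger limits are stable.
This happens for the nonlinearity $|\tau|^p$ when $2/5\leq p<1$, and for all
smaller $p$ outside a discrete set. It also happens for $\tau-c\tau^2$ when
$c>9/8$ lies outside a discrete set, and the waves are then orbitally unstable.
The unstable eigenvalues come from the embedded thresholds. Their growth rate
is exponentially small and we give its asymptotics. The proof eliminates one
spinor component and studies the resulting non-self-adjoint system uniformly
near the threshold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider a massive spin-$1/2$ field on the line which interacts with itself
through its scalar density. This is the Soler model \cite{Soler}, also called
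the generalized Gross--Neveu model in dimension one. With the mass and the
speed of light equal to $1$, the equation is
\begin{equation}\label{e:NLD}
\rmi\partial_t\psi=D\psi-f(\psi^*\beta\psi)\beta\psi,\qquad
D:=J\partial_x+\beta,\qquad \psi(t,x)\in\C^2,
\end{equation}
where $f$ is real-valued and
\[
J:=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\beta:=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\sigma_1:=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
We assume that $f(\tau)\sim\tau^p$ as $\tau\to0^+$. For $\omega<1$ close to
$1$, equation \eqref{e:NLD} has a solitary wave $e^{-\rmi\omega t}\phi(x)$,
with $\phi$ real and $S:=\phi^T\beta\phi>0$, see \cite{BerkolaikoComech} and
Section \ref{s:waves}. We write
\[
\kappa:=\sqrt{1-\omega^2}.
\]
The limit $\kappa\to0$ is the non-relativistic limit. After rescaling, $\phi$
converges to the ground state of the Schr\"odinger equation with nonlinearity
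$|\psi|^{2p}\psi$.

Put $\psi=e^{-\rmi\omega t}(\phi+\rho)$. To first order in $\rho$, the pair
$\Psi=(\rho,\overline\rho)$ solves $\rmi\partial_t\Psi=\Lc_\omega\Psi$, where
\begin{equation}\label{e:L}
\Lc_\omega:=\begin{pmatrix}H-\omega-\Pi&-\Pi\\ \Pi&-H+\omega+\Pi\end{pmatrix},
\qquad H:=D-f(S)\beta,\qquad \Pi:=f'(S)\,\beta\phi\phi^T\beta.
\end{equation}
This operator acts in $L^2(\R;\C^4)$ with domain $H^1(\R;\C^4)$. Its essential
spectrum is $\R\setminus(\omega-1,1-\omega)$ and contains the \emph{embedded
thresholds} $\pm(1+\omega)$. The wave is \emph{spectrally stable} if the
spectrum is real. An eigenvalue $z$ with $\Im z>0$ gives a perturbation which
grows like $e^{t\Im z}$.

For $p<2$, the Schr\"odinger ground state is orbitally stable
\cite{CazenaveLions}. In the same range, the charge $\|\phi\|^2$ of the Dirac
wave decreases with $\omega$ near $1$, see \cite[Section 2]{BC19}. This is the
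stability condition of Vakhitov and Kolokolov \cite{VK}. The Dirac energy is
unbounded from below, so the condition does not prove stability. It has
nevertheless been expected to describe the weakly relativistic waves, see for
instance the introduction of \cite{CPS}. The known results agree with this
expectation. The waves are unstable for $p>2$, see \cite{CGG} and the comments
in \cite{BC19}. Boussa\"id and Comech \cite{BC19} prove that they are
spectrally stable for $1<p\leq2$. The computations of
\cite{BerkolaikoComech,Lakoba} indicate stability for $f(\tau)=\tau$, and those
of \cite{BCS} agree with the criterion for subcritical, critical and
supercritical powers. Bounds on the possible unstable eigenvalues are given in
\cite{ARSV}. The stability question for general powers is posed as an open
problem in \cite{Stefanov}.

The range $p\leq1$ is left open by \cite{BC19}. The obstruction comes from the
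embedded thresholds, which tend to $\pm2$. Boussa\"id and Comech ask whether
eigenvalues converging to these points can be non-real. They exclude this
when the Schr\"odinger operator obtained from $H-\omega$ in the limit has
neither an excited state nor a threshold resonance. On the line, this
hypothesis holds only for $p>1$; see also \cite{ARS} for the additional
eigenvalues of $H$ when $p<1$. In this paper we show that such non-real
eigenvalues do occur.

The mechanism is known in other settings. A mode of negative energy which is
embedded in a continuum of positive energy becomes unstable as soon as it
radiates, see \cite{CPV}. For oscillatory instabilities of gap solitons near
the integrable Thirring model, we refer to \cite{BPZ,KS}. In our case the mode
has width $1/\kappa$, while the radiation has a wave number close to $\sqrt8$.
Their coupling vanishes to every order in $\kappa$, and no expansion in powers
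of $\kappa$ can decide the question. In fact the coupling is sometimes exactly
zero. As a by-product of our analysis, we find embedded eigenvalues other than
the explicit ones $\pm2\omega$ of \cite{BerkolaikoComech}.

\begin{theorem}\label{t:embedded}
For every $\omega<1$ close enough to $1$, there is $p\in(1/3,2/5)$ such that,
for $f(\tau)=|\tau|^p$, the operator $\Lc_\omega$ has an eigenvalue in
$(2\omega,1+\omega)$.
\end{theorem}

Our starting point is an idea of Boussa\"id and Gol\'enia \cite{BG}. To reach
the thresholds of a Dirac operator, they eliminate one spinor component by a
Schur complement. They obtain a second order operator which depends on the
spectral parameter and whose imaginary part has a sign, and they estimate it
uniformly in the parameters. We carry out this elimination for $\Lc_\omega$,
in a Lorentz frame which follows the profile $\phi$. In this frame the
nonlinearity couples only the components that we keep. A second elimination,
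that of the radiation, gives a scalar equation whose imaginary part is a
multiple of a square. On the line, Volterra equations replace the commutator
estimates of \cite{BG}.

It remains to show that this square is not zero. We continue the solution to
the complex poles of the profile and express the coupling through a Stokes
constant. This way of computing exponentially small terms goes back to
\cite{SK,PRG}; see \cite{GGSZ} for a rigorous treatment of breathers. The
constant is non-zero exactly when a certain formal series diverges, which we
check on a recurrence. We obtain the following answer.

\begin{theorem}\label{t:main}
There are a set $\Ec\subset(0,2/5)$, which can accumulate only at $0$, and a
set $\Ec'\subset\R$ without accumulation point, such that the following holds.
\begin{enumerate}
\item Let $f(\tau)=|\tau|^p$ with $p\in(0,1)\setminus\Ec$. For every $\omega<1$
close enough to $1$, the operator $\Lc_\omega$ has a non-real eigenvalue $z$.
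As $\omega\to1$, we have $z\to2$ and, for some $K>0$,
\[
\Im z=K\,\kappa^{5-2/p}\,e^{-2\sqrt2\,\pi/(p\kappa)}\,(1+o(1)).
\]
\item Let $f(\tau)=\tau-c\tau^2$ with $c>9/8$ and $c\notin\Ec'$. The same
conclusion holds with
\[
\Im z=K\,\kappa^{5}\,e^{-2\sqrt2\,\pi/\kappa}\,(1+o(1)).
\]
Moreover, these solitary waves are orbitally unstable in $H^1(\R;\C^2)$.
\end{enumerate}
\end{theorem}

Thus the condition $p>1$ in \cite{BC19} cannot be weakened, even to $p=1$ with
a polynomial nonlinearity. The Vakhitov--Kolokolov condition and the stability
of the Schr\"odinger limit do not imply the stability of the Dirac wave,
however small the relativistic correction is. The instability is hard to see
numerically: for $p=\kappa=1/2$, the exponential factor is below $10^{-15}$.
Theorem \ref{t:vraimain} treats more general nonlinearities and gives $K$ in
terms of the Stokes constant. The set $\Ec$ of the proof is not empty. We do
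not decide the stability for a fixed $p\in\Ec$, nor for $c\in\Ec'$ or
$c\leq9/8$.

Section \ref{s:red} contains the reduction to a second order system. In
Section \ref{s:eff}, we locate the eigenvalue and express its imaginary part
through one boundary value. Section \ref{s:exp} gives the asymptotics of this
boundary value, and Section \ref{s:main} the main results. The recurrence is
studied in Appendix \ref{s:rec}. Orbital instability is proved in Appendix
\ref{s:orbital}.

\medskip
\noindent{\bf Notation:} The components of $\eta\in\C^2$ are $\eta_+$ and
$\eta_-$, and $e_-:=(0,1)$. A dot is the derivative in the variable $y$
introduced below, or in its translate $t$. The letter $C$ denotes constants
which do not depend on $\kappa$. We always take $\kappa$ small.

\section{Reduction of the problem}\label{s:red}

Throughout the paper we assume:
\begin{enumerate}
\item[(H)] We have $0<p\leq1$ and $f(\tau)=g(\tau^p)$ for small $\tau>0$, where
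$g(v)=v-cv^2+\Oc(v^3)$ is real-valued and analytic near $0$.
\end{enumerate}

\subsection{The solitary waves}\label{s:waves}
For small $S>0$, set
\[
u:=\frac1S\int_0^Sf(\tau)\,d\tau=\frac{v}{p+1}-\frac{c\,v^2}{2p+1}+\Oc(v^3),
\qquad v=S^p.
\]
Then $v$ is an analytic function of $u$. We define $\lambda$ and $w$ by
\begin{equation}\label{e:lambda}
S\frac{du}{dS}=f(S)-u=p\,u\,\lambda(u),\qquad Sf'(S)=w(u).
\end{equation}
They are holomorphic near a disc $|u|\leq u_0<1$, on which $\lambda\neq0$. We
have $\lambda(0)=1$ and $w=p(p+1)u+\Oc(u^2)$. For $f(\tau)=|\tau|^p$, one has
exactly $\lambda=1$ and $w=p(p+1)u$. For $p=1$, one has
$\lambda=1-\frac43cu+\Oc(u^2)$.

Consider now the functions of $y\in\R$ given by
\begin{equation}\label{e:u}
u:=\frac{\kappa^2}{1+\omega\cosh(2p\kappa y)},\qquad \gamma:=1-u,\qquad
q:=-\frac{\dot u}{2pu}.
\end{equation}
They satisfy $\gamma^2-q^2=\omega^2$ and $\dot q=2pu\gamma$. Hence, for a
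function $F$ of $u$,
\begin{equation}\label{e:dd}
\ddot F=4p^2\big(q^2(u\partial_u)^2-u\gamma\,(u\partial_u)\big)F,\qquad
q^2=\kappa^2-2u+u^2.
\end{equation}
We relate $x$ to $y$ by $dy=\lambda(u)\,dx$, with $x=0$ at $y=0$. The difference
$x-y$ is bounded. Define $\vartheta$ by $\gamma=\omega\cosh\vartheta$ and
$q=\omega\sinh\vartheta$, and let $S$ correspond to $u$ as above. Then
\[
\partial_x\vartheta=2pu\lambda=2(f(S)-u),\qquad \partial_xS=-2qS.
\]
The Lorentz frame is the matrix $U:=\exp(\vartheta\sigma_1/2)$. It is symmetric
and bounded, with a bounded inverse. We have $U\beta U=\beta$, $UJU=J$,
$UJ\partial_xU=\frac12(\partial_x\vartheta)\beta$ and
$\omega U^2=\gamma+q\sigma_1$. Therefore, for $E\in\C$,
\begin{equation}\label{e:frame}
U\big(D-f(S)\beta-\omega E\big)U=J\partial_x+\gamma\beta-E(\gamma+q\sigma_1).
\end{equation}
For $E=1$, the right-hand side annihilates $(\sqrt S,0)^T$. Thus
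$\phi:=U(\sqrt S,0)^T$ satisfies $\phi^T\beta\phi=S$ and $H\phi=\omega\phi$.
This is the solitary wave we study.

\subsection{The non-self-adjoint system}
Given $z\in\C$, set $E_\pm:=1\pm z/\omega$ and $h:=(\lambda/\gamma)^{1/2}$. We
consider the system
\begin{equation}\label{e:eta}
\ddot\eta_\pm=\left(\frac{\gamma^2-\omega^2E_\pm^2}{\lambda^2}
-\frac{2p\omega^2E_\pm u}{\lambda\gamma}+\frac{\ddot h}{h}\right)\eta_\pm
-(1+E_\pm)\frac{\gamma w}{\lambda^2}(\eta_++\eta_-).
\end{equation}
Its coefficients are even in $y$.

\begin{lemma}\label{l:schur}
Let $z\neq\pm2\omega$. If \eqref{e:eta} has a non-zero solution on $\R$ which
decays exponentially, then $z$ is an eigenvalue of $\Lc_\omega$.
\end{lemma}

\begin{proof}
Write $\Psi=(\psi_+,\psi_-)$ with $\psi_\pm=U(a_\pm,b_\pm)^T$. The equation
$\Lc_\omega\Psi=z\Psi$ reads $(H-\omega E_\pm)\psi_\pm=\Pi(\psi_++\psi_-)$. We
have $U\Pi U=\operatorname{diag}(w,0)$. By \eqref{e:frame}, the equation
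becomes
\begin{equation}\label{e:first}
\begin{split}
(\partial_x+E_\pm q)a_\pm&=-(1+E_\pm)\gamma\,b_\pm,\\
(\partial_x-E_\pm q)b_\pm&=(E_\pm-1)\gamma\,a_\pm+w\,(a_++a_-).
\end{split}
\end{equation}
As $1+E_\pm\neq0$, the first line determines $b_\pm$. The second line is then
equivalent to
\begin{equation}\label{e:second}
-(\partial_x-E_\pm q)\gamma^{-1}(\partial_x+E_\pm q)a_\pm
=(E_\pm^2-1)\gamma\,a_\pm+(1+E_\pm)\,w\,(a_++a_-).
\end{equation}
We expand the left-hand side with $\gamma^2-q^2=\omega^2$ and
$\partial_x(q/\gamma)=2pu\lambda\omega^2/\gamma^2$. This gives
\[
-\partial_x\gamma^{-1}\partial_xa_\pm+\left(\gamma-\frac{\omega^2E_\pm^2}{\gamma}
-\frac{2p\omega^2E_\pm u\lambda}{\gamma^2}\right)a_\pm=(1+E_\pm)\,w\,(a_++a_-).
\]
With $\eta_\pm=ha_\pm$, we have
$\partial_x\gamma^{-1}\partial_xa_\pm=\lambda(h\ddot\eta_\pm-\ddot h\eta_\pm)$,
and we obtain \eqref{e:eta}. If $\eta$ decays exponentially, so do $\ddot\eta$
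and $\dot\eta$. Hence $\Psi\in H^1$.
\end{proof}

Note that \eqref{e:second} and \eqref{e:eta} are equivalent for all values of
$E_\pm$.

\subsection{The system near the embedded threshold}
For $\nu\in\C$ with $|\nu|<1$, we set
\begin{equation}\label{e:param}
\mu:=\kappa\nu,\qquad z:=\omega+\sqrt{1-\mu^2},\qquad
k:=\sqrt{(z+\omega)^2-1},\qquad \varsigma:=\frac{z-2\omega}{z+2\omega}.
\end{equation}
Then $k=\sqrt8+\Oc(\kappa^2)$ and
\begin{equation}\label{e:zexp}
z-2\omega=\frac{\kappa^2(1-\nu^2)}{\omega+\sqrt{1-\mu^2}}\neq0,\qquad
\varsigma=\frac{\kappa^2(1-\nu^2)}{8}+\Oc(\kappa^4).
\end{equation}
If $\Re\nu>0$, both $\Im z$ and $\Im k$ have the sign of $-\Im\nu$. The system
\eqref{e:eta} takes the form
\begin{equation}\label{e:sys}
\ddot\eta_+=-k^2\eta_++u\,(B\eta)_+,\qquad
\ddot\eta_-=\mu^2\eta_-+u\,(B\eta)_-.
\end{equation}
By \eqref{e:dd}, the matrix $B$ is a bounded holomorphic function of
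$(u,\kappa^2,\nu)$ for $|u|\leq u_0$. It is real for real arguments, and it does
not depend on $\nu$ when $\kappa=0$. Explicitly,
\begin{equation}\label{e:Bmm}
uB_{--}=\frac{\gamma^2-1}{\lambda^2}+\mu^2\Big(\frac1{\lambda^2}-1\Big)
+\frac{2p\omega\sqrt{1-\mu^2}\,u}{\lambda\gamma}+\frac{\ddot h}{h}
+\frac{z-2\omega}{\omega}\,\frac{\gamma w}{\lambda^2}.
\end{equation}
Since $\ddot h=u\,\Oc(\kappa^2+|u|)$, we have
\begin{equation}\label{e:B}
B_{--}=-2(1-p)+\Oc(\kappa^2+|u|),\qquad
B_{-+}=-\varsigma B_{+-}=\Oc(\kappa^2).
\end{equation}
By the last identity, for two solutions of \eqref{e:sys} the quantity
\begin{equation}\label{e:Omega}
\Omega(\eta,\tilde\eta):=\varsigma\,(\eta_+\dot{\tilde\eta}_+-\dot\eta_+\tilde\eta_+)
-(\eta_-\dot{\tilde\eta}_--\dot\eta_-\tilde\eta_-)
\end{equation}
does not depend on $y$. The component $\eta_+$ describes the radiation and
$\eta_-$ the trapped mode. For real $\nu$ we have $\varsigma>0$, so they enter
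\eqref{e:Omega} with opposite signs. This is the source of the instability.

\section{The effective equation at the threshold}\label{s:eff}

We look for even solutions of \eqref{e:sys} and work on $y\geq0$. Set
\[
\nu_0:=1-p,\qquad \ell:=\frac{1-p}{p},\qquad
N:=\frac{\sqrt\pi\,\Gamma(1/p)}{\Gamma(1/p-1/2)}.
\]
For $\Re\nu>-p$, let $j(r,\nu)\sim e^{-\nu r}$ be the Jost solution of
\begin{equation}\label{e:PT}
j''=\big(\nu^2-(1-p)\sech^2(pr)\big)j,
\end{equation}
and put $\Delta(\nu):=j(0,\nu)j'(0,\nu)$. We have
$j(r,\nu_0)=(2\cosh pr)^{-\ell}$, and
\begin{equation}\label{e:Delta}
\Delta(\nu_0)=0,\qquad \partial_\nu\Delta(\nu_0)=-4^{-\ell}N.
\end{equation}
Indeed, for $p<1$, the identity $(j\,\partial_\nu j'-j'\partial_\nu j)'=2\nu j^2$
gives $\partial_\nu\Delta(\nu_0)=-2\nu_0\int_0^\infty j^2$. For $p=1$, one has
$j=e^{-\nu r}$. We fix $\delta\in(0,p/8)$ such that, on the disc
$\mathbb D:=\{|\nu-\nu_0|\leq\delta\}$, the function $j(0,\cdot)$ has no zero and
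$\Delta$ vanishes only at $\nu_0$. The estimates of this section are uniform
on $\mathbb D$. For $f(\tau)=|\tau|^p$, they are also locally uniform in
$p\in(0,1)$, and the solutions below depend continuously on $p$.

We compare $uB_{--}$ with $V(y):=-(1-p)\kappa^2\sech^2(p\kappa y)$. By
\eqref{e:u} and \eqref{e:B},
\begin{equation}\label{e:small}
u\leq C\kappa^2e^{-2p\kappa y},\qquad
|uB_{--}-V|+|uB_{-+}|\leq C\kappa^4e^{-2p\kappa y},\qquad |\Im k|\leq\delta\kappa.
\end{equation}

\begin{lemma}\label{l:closed}
The system \eqref{e:sys} has a solution $\eta^c=e^{-\mu y}(e_-+o(1))$,
holomorphic in $\nu$ and real for real $\nu$, such that
\begin{equation}\label{e:closedbound}
e^{\mu y}\eta^c_+=\Oc(\kappa),\qquad
e^{\mu y}\big(\eta^c_--j(\kappa y,\nu)\big)=\Oc(\kappa^2)
\end{equation}
uniformly in $y\geq0$. The vector $d:=\dot\eta^c(0)$ satisfies $d_+=\Oc(\kappa)$
and $d_-=\kappa j'(0,\nu)+\Oc(\kappa^3)$.
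\end{lemma}

\begin{proof}
We solve
\begin{equation}\label{e:volterra}
\begin{split}
\eta_+(y)&=\int_y^\infty\frac{\sin k(s-y)}{k}\,\big(uB\eta\big)_+(s)\,ds,\\
\eta_-(y)&=e^{-\mu y}+\int_y^\infty\frac{\sinh\mu(s-y)}{\mu}\,\big(uB\eta\big)_-(s)\,ds.
\end{split}
\end{equation}
Since $\Re\nu\geq-\delta$, the kernels for the unknown $e^{\mu y}\eta$ are bounded
by $C\kappa^2e^{-p\kappa s}$ in the first line and by $C\kappa^2se^{-p\kappa s}$
in the second. Their integrals are $\Oc(\kappa)$ and $\Oc(1)$. The Volterra
series converges and $e^{\mu y}\eta$ is bounded uniformly. The first line and
its derivative give the bounds on $\eta_+^c$ and $d_+$. The function
$j(\kappa y,\nu)$ solves the second line with $Vj$ in place of $(uB\eta)_-$. The
other bounds follow from \eqref{e:small} and Gronwall's lemma.
\end{proof}

\begin{lemma}\label{l:open}
The system \eqref{e:sys} has a solution $\eta^o$, holomorphic in $\nu$, with
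\[
\eta^o_-(0)=0,\qquad \eta^o_+(0)=1+\Oc(\kappa),\qquad
\dot\eta^o_+(0)=\rmi k+\Oc(\kappa).
\]
It decays exponentially if $\Re\nu>0$ and $\Im\nu<0$. Moreover,
$\Omega(\eta^c,\eta^o)=0$.
\end{lemma}

\begin{proof}
Let $\varphi$ solve \eqref{e:PT} with $\varphi(0)=0$ and $\varphi'(0)=1$. The
Dirichlet Green function of $-\partial_y^2+\mu^2+V$ is
\[
\mathcal G(y,s)=\frac{\varphi(\kappa\min(y,s))\,j(\kappa\max(y,s),\nu)}{\kappa\,j(0,\nu)}.
\]
It is bounded by $C\kappa^{-1}(1+\kappa s)e^{\delta\kappa(y+s)}$. When
$\Re\nu>0$, the exponential can be replaced by $e^{-\Re\mu\,|y-s|}$. We solve
\begin{align*}
\eta_+(y)&=e^{\rmi ky}+\int_y^\infty\frac{\sin k(s-y)}{k}\,(uB\eta)_+(s)\,ds,\\
\eta_-(y)&=-\int_0^\infty\mathcal G(y,s)\,\big((uB_{--}-V)\eta_-+uB_{-+}\eta_+\big)(s)\,ds
\end{align*}
in the norm $\sup e^{-\delta\kappa y}|\eta(y)|$. By \eqref{e:small}, the integral
operator has norm $\Oc(\kappa)$. This gives the solution and its values at $0$.
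If $\Re\nu>0$ and $\Im\nu<0$, then $\Im k>0$ and the two equations show that
$\eta^o$ decays exponentially. For these $\nu$, letting $y\to\infty$ gives
$\Omega(\eta^c,\eta^o)=0$. By analyticity, this holds on $\mathbb D$.
\end{proof}

We now eliminate the radiation. Set
\[
m:=\frac{\eta^o_+(0)}{\dot\eta^o_+(0)}=-\frac{\rmi}{\sqrt8}+\Oc(\kappa),\qquad
\eta:=\eta^c-\frac{d_+}{\dot\eta^o_+(0)}\,\eta^o.
\]
Then $\dot\eta_+(0)=0$ and $\eta_-(0)=\eta^c_-(0)\neq0$. The identity
$\Omega(\eta^c,\eta^o)=0$ at $y=0$ reads
$\eta_-^c(0)\,\dot\eta^o_-(0)=\varsigma\,\dot\eta^o_+(0)\,(\eta^c_+(0)-m\,d_+)$.
Hence $\eta_-(0)\dot\eta_-(0)=\Dc(\nu)$, where
\begin{equation}\label{e:D}
\Dc:=\Dc_0+\varsigma\,m\,d_+^2,\qquad
\Dc_0:=\eta^c_-(0)\,d_--\varsigma\,\eta^c_+(0)\,d_+.
\end{equation}
When $\Dc(\nu)=0$, the even extension of $\eta$ solves \eqref{e:sys} on $\R$.
For real $\nu$, the term $\Dc_0$ is real and $\Im\Dc=\varsigma\,(\Im m)\,d_+^2\leq0$.

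\begin{proposition}\label{p:root}
The function $\Dc_0$ has a unique zero $\nu_1$ in $\mathbb D$. It is real and
$\nu_1=\nu_0+\Oc(\kappa^2)$. With $d$ evaluated at $\nu_1$, the following holds.
\begin{enumerate}
\item We have $|d_-|\leq C\kappa^3|d_+|$.
\item If $p=1$, then $\nu_1=\frac{8c-9}{18}\kappa^2+\Oc(\kappa^3)$.
\item Suppose that $p<1$, or that $p=1$ and $c>9/8$. Then $\Lc_\omega$ has an
eigenvalue $z$ with
\begin{equation}\label{e:Imz}
\Re z=2\omega+\frac{p(2-p)}{2}\kappa^2+\Oc(\kappa^4),\qquad
\Im z=\frac{4^\ell\,p(2-p)}{16\sqrt2\,N}\,\nu_1\kappa^3d_+^2\,(1+o(1)).
\end{equation}
If $d_+=0$, this eigenvalue lies in $(2\omega,1+\omega)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{l:closed}, both $\Dc_0/\kappa$ and $\Dc/\kappa$ are equal to
$\Delta+\Oc(\kappa^2)$ on $\mathbb D$. By Rouch\'e's theorem, each has a unique
zero there, at distance $\Oc(\kappa^2)$ from $\nu_0$. We call them $\nu_1$ and
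$\nu_*$. The first is real by symmetry. The equation $\Dc_0(\nu_1)=0$ gives (1).

Let $p=1$ and $\nu=\nu_1$, so that $\mu=\Oc(\kappa^3)$. For real $y$, the first,
third and last terms of \eqref{e:Bmm} are, up to $\Oc(\kappa^4u)$,
\[
-2u+\Big(1-\frac{16c}{3}\Big)u^2,\qquad
2u-\kappa^2u+\Big(2+\frac{8c}{3}\Big)u^2,\qquad \kappa^2u.
\]
Hence $uB_{--}=(3-8c/3)u^2+\ddot h+\Oc(\kappa^4u)$. We have
$\int_0^\infty\ddot h=0$ and $\int_0^\infty u^2=\kappa^3/6+\Oc(\kappa^5)$. From
\eqref{e:volterra} and \eqref{e:closedbound}, we get
\[
d_-=-\mu-\int_0^\infty\cosh(\mu s)\,(uB\eta^c)_-\,ds
=-\mu+\frac{8c-9}{18}\,\kappa^3+\Oc(\kappa^4).
\]
Since $d_-=\Oc(\kappa^4)$ by (1), this proves (2).

We turn to (3). By \eqref{e:Delta} and Cauchy's estimates,
$\partial_\nu\Dc=-\kappa\,4^{-\ell}N(1+o(1))$ on the segment $[\nu_1,\nu_*]$. As
$\Dc(\nu_1)=\varsigma md_+^2$ and $1-\nu_0^2=p(2-p)$, we obtain
\[
\nu_*-\nu_1=-\rmi\,\frac{4^\ell\,p(2-p)}{16\sqrt2\,N}\,\kappa\,d_+^2\,(1+o(1)).
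\]
This is $\Oc(\kappa^3)$, while $\nu_1\geq\kappa^2/C$. Thus
$\Re\nu_*=\nu_1(1+o(1))>0$. If $d_+\neq0$, then $\Im\nu_*<0$, and $\eta^c$ and
$\eta^o$ both decay at $\nu_*$. If $d_+=0$, then $\nu_*=\nu_1\in(0,1)$ and
$\eta=\eta^c$ decays. In both cases Lemma \ref{l:schur} applies. The real part
of $z$ is given by \eqref{e:zexp}. For the imaginary part, we use
$\Re(z-\omega)\,\Im z=-\kappa^2\,\Re\nu_*\,\Im\nu_*$.
\end{proof}

\section{Exponentially small estimates}\label{s:exp}

In this section we compute $d_+$. For $\kappa>0$, we assume that $p<1$, or that
$p=1$ and $c>9/8$, and we take $\nu=\nu_1>0$. We also allow $\kappa=0$. In this
case only (H) is assumed and we take $\nu=\nu_0$. We set
$\alpha:=\nu/(2p)\geq0$.

\subsection{The solution near the poles of the profile}
Let $L:=\pi/(2p\kappa)$ and $t:=y-\rmi L$. Then
\begin{equation}\label{e:ut}
\frac1u=\frac1{1+\omega}-2\omega p^2\Big(\frac{\sinh p\kappa t}{p\kappa}\Big)^2.
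\end{equation}
For $\kappa=0$ this means $u=2/(1-4p^2t^2)$ and $L=\infty$. The relations
between $u$, $\gamma$ and $q$, the formula \eqref{e:dd} and the system
\eqref{e:sys} remain valid in that case, with $k=\sqrt8$ and $\mu=0$. We work in
\[
\Sigma:=\{t\in\C\,:\ \Re t\geq0,\ -L\leq\Im t\leq0,\ |t|\geq T\},
\]
where $T$ is large and independent of $\kappa$. This set is stable under
translations to the right. For $\kappa>0$, its lower edge is the half-line
$y\geq0$.

Recall that $|\sinh(a+\rmi b)|^2=\sinh^2a+\sin^2b$. Thus, on $\Sigma$, the
quantity $|\sinh p\kappa t|/(p\kappa)$ is at least $2|t|/\pi$ and increases with
$\Re t$. For large $T$ and all $t\in\Sigma$, $s\geq0$, we deduce
\begin{equation}\label{e:ubound}
|u(t)|\leq\frac{C}{|t|^2}\leq u_0,\qquad |u(t+s)|\leq C|u(t)|,\qquad
\kappa^2\int_0^\infty s\,|u(t+s)|\,ds\leq C\kappa,
\end{equation}
with $C$ independent of $T$. The last bound is used only for $\kappa>0$. It
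follows by splitting the integral at $s=1/\kappa$. The function $u$ is positive
on the left and lower edges of $\Sigma$, and we choose the branch of $u^\alpha$
which is positive there. By \eqref{e:dd},
\[
\frac{d^2}{dt^2}u^\alpha=\big(\mu^2-2\nu(\nu+p)u+\nu(\nu+2p)u^2\big)u^\alpha.
\]
Set $\tilde B:=B_{--}+2\nu(\nu+p)-\nu(\nu+2p)u$. By \eqref{e:B} and
$\nu=\nu_0+\Oc(\kappa^2)$, we have $\tilde B=\Oc(\kappa^2+|u|)$.

\begin{lemma}\label{l:inner}
For large $T$, the system \eqref{e:sys} has a solution $u^\alpha G^\kappa$ on
$\Sigma$ such that
\[
|G^\kappa(t)-e_-|\leq C(|t|^{-1}+\kappa).
\]
We have $G^\kappa\to G^0$ pointwise as $\kappa\to0$. For $\kappa>0$, this
solution is the analytic continuation of $(2\kappa^2/\omega)^\alpha\eta^c$. The
function $G^0$ is real for real $t$.
\end{lemma}

\begin{proof}
By variation of constants, it is enough to solve $G=e_-+\Kc G$, where
\begin{align*}
(\Kc G)_+(t)&:=\int_0^\infty\frac{\sin ks}{k}\,\frac{u(t+s)^\alpha}{u(t)^\alpha}
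\,\big(u\,(B_{++}G_++B_{+-}G_-)\big)(t+s)\,ds,\\
(\Kc G)_-(t)&:=\int_0^\infty\left(\int_0^s\frac{u(t+s)^{2\alpha}}{u(t+r)^{2\alpha}}\,dr\right)
\big(u\,(B_{-+}G_++\tilde BG_-)\big)(t+s)\,ds.
\end{align*}
We use the space of bounded continuous functions on $\Sigma$ which are
holomorphic inside. Here $k$ is real and the quotients are bounded, by
\eqref{e:ubound}. Also $|t+s|^2\geq|t|^2+s^2$. Hence
\[
|\Kc G(t)|\leq C\left(\int_0^\infty|u(t+s)|+s\,|u(t+s)|^2\,ds+\kappa\right)\sup|G|
\leq C\big(|t|^{-1}+\kappa\big)\sup|G|.
\]
For large $T$ and small $\kappa$, we have $\|\Kc\|\leq1/2$, and the Neumann
series gives $G^\kappa$.

Write $\tilde B=\tilde B|_{\kappa=0}+\Oc(\kappa^2)$. This remainder and $B_{-+}$
contribute $\Oc(\kappa)$ to $\|\Kc\|$. In the rest of the series, each term
converges as $\kappa\to0$ by dominated convergence. Thus $G^\kappa\to G^0$.

Let $\kappa>0$. As $y\to+\infty$, we have $G^\kappa\to e_-$ and
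$u^\alpha\sim(2\kappa^2/\omega)^\alpha e^{-\mu y}$. Since $\mu>0$, the solution
$u^\alpha G^\kappa$ satisfies \eqref{e:volterra} with $e^{-\mu y}$ multiplied by
$(2\kappa^2/\omega)^\alpha$. This identifies it. Finally, for $\kappa=0$ and
real $t$, the kernel of $\Kc$ is real.
\end{proof}

\subsection{The Stokes constant}
Here $\kappa=0$. The map $t\mapsto u$ sends the quadrant $\Re t\geq0$,
$\Im t\leq0$ onto the lower half-plane. For large $|t|$, the ray $t>0$
corresponds to $u<0$ and the ray $t=-\rmi s$, $s>0$, to $u>0$. We may thus
regard $G^0$ as a function of $u$ on a half-disc $0<|u|\leq\varrho$,
$\Im u\leq0$.

\begin{lemma}\label{l:stokes}
The limit
\begin{equation}\label{e:C}
\Cc:=\lim_{s\to+\infty}e^{\sqrt8\,s}\,\Im\big(u^\alpha G^0_+\big)(-\rmi s)
\end{equation}
exists and has the following properties.
\begin{enumerate}
\item For $f(\tau)=|\tau|^p$, it is real analytic in $p\in(0,1)$. For
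$f(\tau)=\tau-c\tau^2$, it is real analytic in $c\in\R$.
\item The function $A:=\gamma^{1/2}G^0_+$ of $u$ is smooth on $(-\varrho,0]$. Let
$A_n$ be its Taylor coefficients at $0$. If $\Cc=0$, then
$A_n=\Oc(\varrho^{-n})$. If $\Cc\neq0$, then $\Cc A_n<0$ for large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $B_{-+}=0$, the equation for $\eta_-$ decouples. By \eqref{e:dd}, it has a
regular singular point at $u=0$, with exponents $\alpha$ and $-1/(2p)<\alpha$.
As $G^0_-\to1$, this function is a convergent power series in $u$ with real
coefficients. In particular, $u^\alpha G_-^0$ is real on the ray $t=-\rmi s$.
Hence $\xi(s):=\Im(u^\alpha G^0_+)(-\rmi s)$ solves
\[
\xi''=(8-uB_{++})\,\xi
\]
and tends to $0$ at infinity. As $u$ is integrable in $s$, this equation has
solutions $\Jc\sim e^{-\sqrt8\,s}$ and $\tilde\Jc\sim e^{\sqrt8\,s}$. Therefore
$\xi=\Cc\Jc$.

Let the parameter $p$ or $c$ vary in a small complex neighbourhood of a real
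value. The bounds of Lemma \ref{l:inner} still hold with a fixed $T$, since
$\Re\alpha\geq0$ and the argument of $u$ is bounded. So $G^0$ depends
holomorphically on the parameter. The same is true of $\Jc$, by its Volterra
series. Now (1) follows from $\Cc=\xi(s)/\Jc(s)$, with $s$ fixed and large.

The function $A$ is bounded, and real for $u<0$. By reflection, it extends to
the disc slit along $[0,\varrho]$. Its jump across the slit is
$-2\rmi\,\Cc\,\chi$, where $\chi:=\gamma^{1/2}u^{-\alpha}\Jc$. We take $\varrho$ so
small that $\chi>0$ on $(0,\varrho]$. Cauchy's formula gives
\[
A(u)=\frac1{2\pi\rmi}\int_{|v|=\varrho}\frac{A(v)}{v-u}\,dv
-\frac{\Cc}{\pi}\int_0^\varrho\frac{\chi(v)}{v-u}\,dv.
\]
The function $\chi$ vanishes to infinite order at $0$, because $u$ is of order
$s^{-2}$. Hence $A$ is smooth on $(-\varrho,0]$ and
\[
A_n=\Oc(\varrho^{-n})-\frac{\Cc}{\pi}\int_0^\varrho\chi(v)\,v^{-n-1}\,dv.
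\]
The last integral is positive and grows faster than any geometric sequence.
This proves (2).
\end{proof}

\subsection{From the poles to the real axis}

\begin{proposition}\label{p:dplus}
Suppose that $p<1$, or that $p=1$ and $c>9/8$. At $\nu=\nu_1$, we have
\[
d_+=2\sqrt8\,\big(2\kappa^2\big)^{-\ell/2}\,e^{-\sqrt2\,\pi/(p\kappa)}\,\big(\Cc+o(1)\big).
\]
\end{proposition}

\begin{proof}
For $0\leq r\leq L-T$, set $\xi(r):=\Im\eta^c(\rmi r)$. The coefficients of
\eqref{e:sys} are real on this segment, and $\eta^c$ is real on the real axis.
Hence $\xi$ solves
\[
\xi_+''=k^2\xi_+-u(B\xi)_+,\qquad \xi_-''=-\mu^2\xi_--u(B\xi)_-,\qquad
\xi(0)=0,\quad \xi'(0)=d.
\]
In integral form,
\begin{align*}
\xi_+(r)&=d_+\frac{\sinh kr}{k}-\int_0^r\frac{\sinh k(r-r')}{k}\,(uB\xi)_+\,dr',\\
\xi_-(r)&=d_-\frac{\sin\mu r}{\mu}-\int_0^r\frac{\sin\mu(r-r')}{\mu}\,(uB\xi)_-\,dr'.
\end{align*}
Both kernels are bounded by $Ce^{k(r-r')}$. By \eqref{e:ubound}, we have
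$\int_0^{L-s}u(\rmi r)\,dr\leq C/s$ for $s\geq T$. Gronwall's lemma and
Proposition \ref{p:root}(1) give $|\xi(r)|\leq C|d_+|e^{kr}$. We insert this in
the first equation and obtain
\[
\Big|e^{-k(L-s)}\xi_+(L-s)-\frac{d_+}{2k}\Big|\leq\frac{C|d_+|}{s},
\qquad T\leq s\leq L/2.
\]
Set $Z_\kappa:=(2\kappa^2/\omega)^\alpha e^{kL}d_+/(2k)$. By Lemma \ref{l:inner},
the last estimate reads
\[
\big|e^{ks}\,\Im(u^\alpha G_+^\kappa)(-\rmi s)-Z_\kappa\big|\leq C|Z_\kappa|/s.
\]
For fixed $s$, the first term converges as $\kappa\to0$. Taking $s$ large, we
see that $Z_\kappa$ is bounded. Every limit point $Z$ satisfies
\[
\big|e^{\sqrt8\,s}\,\Im(u^{\ell/2}G^0_+)(-\rmi s)-Z\big|\leq C|Z|/s
\]
for all $s\geq T$. Letting $s\to\infty$ gives $Z=\Cc$. To conclude, we use
$\alpha=\ell/2+\Oc(\kappa^2)$ and $kL=\sqrt2\,\pi/(p\kappa)+\Oc(\kappa)$.
\end{proof}

\section{Main result}\label{s:main}

We combine the two previous sections.

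\begin{theorem}\label{t:vraimain}
Let $f$ satisfy (H), with $p<1$, or with $p=1$ and $c>9/8$. Suppose that the
constant $\Cc$ of \eqref{e:C} is not zero. For $\omega<1$ close enough to $1$,
the operator $\Lc_\omega$ has an eigenvalue $z$ with
$\Re z=2\omega+\frac12p(2-p)\kappa^2+\Oc(\kappa^4)$ and
\begin{equation}\label{e:rate}
\Im z=\frac{2^{1/p-1/2}\,p(2-p)\,\Gamma(1/p-1/2)}{\sqrt\pi\,\Gamma(1/p)}\;
\Cc^2\,\nu_1\,\kappa^{5-2/p}\,e^{-2\sqrt2\,\pi/(p\kappa)}\,(1+o(1)).
\end{equation}
Here $\nu_1=1-p+\Oc(\kappa^2)$ if $p<1$, and
$\nu_1=\frac{8c-9}{18}\kappa^2+\Oc(\kappa^3)$ if $p=1$.
\end{theorem}

\begin{proof}
Insert Proposition \ref{p:dplus} in \eqref{e:Imz} and use $\ell=1/p-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\Ec$ be the set of zeros of $\Cc$ in $(0,1)$ for the family $|\tau|^p$. By
Proposition \ref{p:rec}, we have $\Ec\subset(0,2/5)$. By Lemma \ref{l:stokes},
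it has no accumulation point in $(0,1)$. Let $\Ec'$ be the set of zeros of
$\Cc$ for the family $\tau-c\tau^2$. Proposition \ref{p:rec} with $p=1$ shows
that $0\notin\Ec'$. By analyticity, $\Ec'$ has no accumulation point. Theorem
\ref{t:vraimain} now gives the eigenvalues. The orbital instability is
Proposition \ref{p:orbital}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:embedded}]
For small $\kappa$, Proposition \ref{p:root} applies to all $p\in[1/3,2/5]$. The
zero $\nu_1$ is simple and unique, so $\nu_1$ and the real number $d_+(\nu_1)$
are continuous in $p$. By Propositions \ref{p:dplus} and \ref{p:rec}, we have
$d_+>0$ for $p=1/3$ and $d_+<0$ for $p=2/5$. Thus $d_+$ vanishes for some
intermediate $p$, and Proposition \ref{p:root}(3) gives the eigenvalue.
\end{proof}

\begin{remark}
The change of sign also shows that $\Ec$ meets $(1/3,2/5)$. For a fixed
$p\in\Ec$, our proof shows only that the eigenvalue of Proposition
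\ref{p:root} satisfies
$0\leq\Im z=o\big(\kappa^{5-2/p}e^{-2\sqrt2\pi/(p\kappa)}\big)$.
\end{remark}

\begin{remark}
For $p<1$, the function $|\tau|^p$ is not differentiable at $0$. As in
\cite{BC19}, the result concerns the operator \eqref{e:L}, which is well defined
because $S>0$. We claim nonlinear instability only for polynomial $f$.
\end{remark}

\appendix

\section{The recurrence for pure powers}\label{s:rec}

\begin{proposition}\label{p:rec}
Let $f(\tau)=|\tau|^p$. Then $\Cc<0$ for $2/5\leq p\leq1$, and $\Cc>0$ for
$p=1/3$.
\end{proposition}

\begin{proof}
We take $\kappa=0$. Then $\lambda=1$, $w=p(p+1)u$, $q^2=u^2-2u$, $E_+=3$ and
$E_-=-1$. The functions $a_\pm:=\gamma^{1/2}u^\alpha G^0_\pm$ solve
\eqref{e:second}, with $\partial_t$ in place of $\partial_x$. We have
$a_+=u^\alpha A(u)$, with $A$ as in Lemma \ref{l:stokes}. We write
$a_-=u^\alpha R(u)$, where $R(0)=1$. Note that
\begin{equation}\label{e:der}
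\partial_tu^{\alpha+n}=-q\,(1-p+2pn)\,u^{\alpha+n}.
\end{equation}

The equation for $a_-$ is $(\partial_t+q)\gamma^{-1}(\partial_t-q)a_-=0$. Hence
$(\partial_t-q)a_-$ is a multiple of $\gamma u^{1/(2p)}$. With \eqref{e:der},
this gives
\[
\sum_{n\geq0}(2-p+2pn)R_nu^n=(2-p)\,\frac{1-u}{\sqrt{1-u/2}}.
\]
Thus $R_0=1$ and, for $n\geq1$,
\[
R_n=\frac{2-p}{2-p+2pn}\left(\binom{2n}{n}8^{-n}-\binom{2n-2}{n-1}8^{1-n}\right)
\in\big(-2^{1-n},0\big).
\]

Define $b_+$ by the first line of \eqref{e:first}. Then $b_+=qu^\alpha I(u)$, with
$I$ smooth on $(-\varrho,0]$, and
\[
\partial_ta_+=-3qa_+-4\gamma b_+,\qquad
\partial_tb_+=2\gamma a_++3qb_++p(p+1)u\,(a_++a_-).
\]
Denote the Taylor coefficients of $A$ and $I$ by $-\frac12p(p+1)X_n$ and
$-\frac12p(p+1)Y_n$. We compare coefficients, using \eqref{e:der} and
$\dot q=2pu\gamma$. We find $X_0=Y_0=0$ and, for $n\geq1$ and with $Y_{-1}=0$,
\begin{equation}\label{e:rec}
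\begin{split}
X_n&=\tfrac12(1-p)(2+p)X_{n-1}+\big(4+2p(n-1)\big)Y_{n-1}
-\big(2+p(n-\tfrac32)\big)Y_{n-2}+R_{n-1},\\
Y_n&=Y_{n-1}+\tfrac14\big(p(2n-1)-2\big)X_n.
\end{split}
\end{equation}
By Lemma \ref{l:stokes}, if $|X_n|$ grows faster than any geometric sequence,
then $\Cc\neq0$ and $\Cc$ has the sign of $X_n$ for large $n$.

\emph{The case $2/5\leq p\leq1$.} We have $X_1=1$, $Y_1=-(2-p)/4$ and
\[
-X_2=\frac{2+p}{2}+\frac{3}{2+p}-\frac34\in\Big[\frac32,\frac74\Big],\qquad
Y_2=Y_1+\frac{3p-2}{4}X_2.
\]
If $p\geq2/3$, then $Y_2\leq Y_1<0$, and \eqref{e:rec} gives $X_3<0$. If
$p\leq2/3$, then $-Y_2\geq(17p-6)/16>0$. Since $(2+3p/2)|Y_1|\leq25/24$, we get
\[
-X_3\geq\frac34(1-p)(2+p)+\frac{17p-6}{4}-\frac{25}{24}.
\]
The right-hand side is concave in $p$, and positive at $2/5$ and $2/3$. In both
cases, $X_3<0$ and $Y_3\leq Y_2<0$, because $5p-2\geq0$.

Suppose that $n\geq3$, $X_n<0$ and $Y_n\leq Y_{n-1}<0$. As $R_n<0$, the relations
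\eqref{e:rec} give
\[
X_{n+1}\leq(2+pn)Y_n,\qquad
Y_{n+1}\leq\Big(1+\tfrac14\big(p(2n+1)-2\big)(2+pn)\Big)Y_n.
\]
So the assumption propagates, and $-X_n$ grows faster than any geometric
sequence. Hence $\Cc<0$.

\emph{The case $p=1/3$.} The first terms are rational numbers. Rounded to four
decimals, they are:
\[
\begin{array}{c|rrrrrr}
n&1&2&3&4&5&6\\ \hline
R_{n-1}&1&-0.5357&-0.0868&-0.0249&-0.0085&-0.0031\\
X_n&1&-1.7024&-0.3216&-0.0859&0.0020&0.1117\\
Y_n&-0.4167&0.0089&0.0357&0.0286&0.0291&0.0756
\end{array}
\]
Suppose that $n\geq6$, $X_n>0$ and $Y_n\geq\max(Y_{n-1},1/32)$. This holds for
$n=6$. Then $|R_n|\leq Y_n$, and \eqref{e:rec} gives $X_{n+1}\geq(1+pn)Y_n$. As
before, the assumption propagates and $X_n$ grows faster than any geometric
sequence. Hence $\Cc>0$.
\end{proof}

\section{Application to orbital instability}\label{s:orbital}

The argument of this appendix is the one of Grenier \cite{Grenier}. We set
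$\mathcal M:=\{e^{\rmi\theta}\phi(\cdot-a)\,:\,\theta,a\in\R\}$.

\begin{proposition}\label{p:orbital}
Let $f(\tau)=\tau-c\tau^2$, and suppose that $\Lc_\omega$ has an eigenvalue with
positive imaginary part. Then there is $\varepsilon_0>0$ with the following
property. There are initial data, arbitrarily close to $\phi$ in $H^1$, for
which the solution of \eqref{e:NLD} reaches a distance at least $\varepsilon_0$
from $\mathcal M$ in $H^1$.
\end{proposition}

\begin{proof}
We regard $\rho$ as a function with values in $\R^4$. It solves
$\partial_t\rho=\Ac\rho+\Nc(\rho)$, where $\Nc$ is a polynomial on the algebra
$H^1$ without constant or linear term. The complexification of $\Ac$ is similar
to $-\rmi\Lc_\omega$. It is the sum of a skew-adjoint operator with constant
coefficients and of a smooth, exponentially decaying potential. By the analytic
Fredholm theorem, its spectrum in the open right half-plane consists of
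eigenvalues. Their real parts are bounded. We choose one, $\zeta$, whose real
part $\sigma$ is larger than half of their supremum. Let $v$ be an eigenvector,
taken real if $\zeta$ is real.

For $j+l\geq2$, the number $j\zeta+l\overline\zeta$ is in the resolvent set.
Starting from $\rho_{10}=v$ and $\rho_{01}=\overline v$, we can thus determine
$\rho_{jl}=\overline{\rho_{lj}}\in H^2$ successively, so that
\[
\rho^{\rm app}:=\sum_{1\leq j+l\leq n}\varepsilon^{j+l}e^{(j\zeta+l\overline\zeta)t}\rho_{jl}
\]
solves the equation up to $\Oc(r^{n+1})$ in $H^1$, as long as
$r:=\varepsilon e^{\sigma t}\leq1$. Let $\Lambda$ be a Lipschitz constant, on the
unit ball of $H^1$, for the sum of $\Nc$ and the potential term. We fix $n$ with
$(n+1)\sigma>\Lambda$. The free evolution is unitary on $H^1$. By Duhamel's
formula and Gronwall's lemma, there is $r_0>0$ such that the solution with
initial value $\rho^{\rm app}(0)$ exists and satisfies
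$\|\rho-\rho^{\rm app}\|_{H^1}\leq Cr^{n+1}$ while $r\leq r_0$. Here $r_0$ and $C$
do not depend on $\varepsilon$. In particular,
\[
\rho(t)=2r\,\Re\big(e^{\rmi t\Im\zeta}v\big)+\Oc(r^2).
\]
The tangent space $\mathcal T$ of $\mathcal M$ at $\phi$ is contained in
$\ker\Ac$. On the span of $\Re v$ and $\Im v$, the operator $\Ac$ is invertible.
Hence $\Re(e^{\rmi t\Im\zeta}v)$ stays at a positive distance from $\mathcal T$.
The points of $\mathcal M$ at distance $\Oc(r)$ from $\phi$ are at distance
$\Oc(r^2)$ from $\phi+\mathcal T$. So the distance from $\phi+\rho(t)$ to
$\mathcal M$ is at least $r/C-Cr^2$. We stop when $r$ reaches a small fixed
value, and let $\varepsilon\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARS} D.~Aldunate, J.~Ricaud and E.~Stockmeyer, \emph{On gap properties
for the linearized 1D Dirac--Soler model}, arXiv:2511.17451.

\bibitem{ARSV} D.~Aldunate, J.~Ricaud, E.~Stockmeyer and H.~Van Den Bosch,
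\emph{Results on the spectral stability of standing wave solutions of the Soler
model in 1-D}, Comm. Math. Phys. \textbf{401} (2023); arXiv:2102.11703.

\bibitem{BPZ} I.~V.~Barashenkov, D.~E.~Pelinovsky and E.~V.~Zemlyanaya,
\emph{Vibrations and oscillatory instabilities of gap solitons}, Phys. Rev.
Lett. \textbf{80} (1998), 5117--5120.

\bibitem{BerkolaikoComech} G.~Berkolaiko and A.~Comech, \emph{On spectral
stability of solitary waves of nonlinear Dirac equation in 1D}, Math. Model.
Nat. Phenom. \textbf{7} (2012); arXiv:0910.0917.

\bibitem{BCS} G.~Berkolaiko, A.~Comech and A.~Sukhtayev,
\emph{Vakhitov--Kolokolov and energy vanishing conditions for linear instability
of solitary waves in models of classical self-interacting spinor fields},
Nonlinearity \textbf{28} (2015); arXiv:1306.5150.

\bibitem{BC19} N.~Boussa\"id and A.~Comech, \emph{Spectral stability of small
amplitude solitary waves of the Dirac equation with the Soler-type
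nonlinearity}, J. Funct. Anal. \textbf{277} (2019), 108289; arXiv:1705.05481.

\bibitem{BG} N.~Boussa\"id and S.~Gol\'enia, \emph{Limiting absorption principle
for some long range perturbations of Dirac systems at threshold energies},
Comm. Math. Phys. \textbf{299} (2010), 677--708.

\bibitem{CazenaveLions} T.~Cazenave and P.-L.~Lions, \emph{Orbital stability of
standing waves for some nonlinear Schr\"odinger equations}, Comm. Math. Phys.
\textbf{85} (1982), 549--561.

\bibitem{CGG} A.~Comech, M.~Guan and S.~Gustafson, \emph{On linear instability
of solitary waves for the nonlinear Dirac equation}, Ann. Inst. H. Poincar\'e
Anal. Non Lin\'eaire \textbf{31} (2014), 639--654.

\bibitem{CPS} A.~Comech, T.~V.~Phan and A.~Stefanov, \emph{Asymptotic stability
of solitary waves in generalized Gross--Neveu model}, Ann. Inst. H. Poincar\'e
Anal. Non Lin\'eaire \textbf{34} (2017); arXiv:1407.0606.

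\bibitem{CPV} S.~Cuccagna, D.~Pelinovsky and V.~Vougalter, \emph{Spectra of
positive and negative energies in the linearized NLS problem}, Comm. Pure Appl.
Math. \textbf{58} (2005), 1--29.

\bibitem{GGSZ} O.~M.~L.~Gomide, M.~Guardia, T.~M.~Seara and C.~Zeng, \emph{On
small breathers of nonlinear Klein--Gordon equations via exponentially small
homoclinic splitting}, Invent. Math. (2025).

\bibitem{Grenier} E.~Grenier, \emph{On the nonlinear instability of Euler and
Prandtl equations}, Comm. Pure Appl. Math. \textbf{53} (2000), 1067--1091.

\bibitem{KS} T.~Kapitula and B.~Sandstede, \emph{Edge bifurcations for near
integrable systems via Evans function techniques}, SIAM J. Math. Anal.
\textbf{33} (2002), 1117--1143.

\bibitem{Lakoba} T.~I.~Lakoba, \emph{Numerical study of solitary wave stability
in cubic nonlinear Dirac equations in 1D}, Phys. Lett. A \textbf{382} (2018),
300--308.

\bibitem{PRG} Y.~Pomeau, A.~Ramani and B.~Grammaticos, \emph{Structural
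stability of the Korteweg--de Vries solitons under a singular perturbation},
Physica D \textbf{31} (1988), 127--134.

\bibitem{SK} H.~Segur and M.~D.~Kruskal, \emph{Nonexistence of small-amplitude
breather solutions in $\phi^4$ theory}, Phys. Rev. Lett. \textbf{58} (1987),
747--750.

\bibitem{Soler} M.~Soler, \emph{Classical, stable, nonlinear spinor field with
positive rest energy}, Phys. Rev. D \textbf{1} (1970), 2766--2769.

\bibitem{Stefanov} A.~Stefanov, \emph{Open problem: Stability of solitons in the
1D Dirac model}, talk at the Banff workshop 22w5115, July 2022.

\bibitem{VK} N.~G.~Vakhitov and A.~A.~Kolokolov, \emph{Stationary solutions of
the wave equation in a medium with nonlinearity saturation}, Radiophys. Quantum
Electron. \textbf{16} (1973), 783--789.

\end{thebibliography}

\end{document}
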